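\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\EndProof}{\hspace{\stretch{1}} $\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}

\title{On graphs without short cycles that asymptotically\\ attain the Moore bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The order of a graph of maximum degree $\Delta$ and diameter $D$ is at most the Moore bound $\mathrm{M}(\Delta,D)$, and at most the Moore bipartite bound $\mathrm{M}^b(\Delta,D)$ if the graph is bipartite. A graph that meets its bound has no cycle shorter than $2D$. Both bounds are now known to be asymptotically sharp for fixed $D$, but the graphs that show this for general $D$ contain very large complete bipartite subgraphs.

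\noindent We prove that for every $D\ge3$ the Moore bipartite bound is asymptotically attained by graphs of girth at least $6$, and for every even $D\ge14$ by graphs of girth at least $8$. We also prove that for every even $D$ the Moore bound is asymptotically attained by graphs with no $4$-cycle, and for even $D\ge8$ by graphs of girth at least $5$. The results hold for all large $\Delta$, and the relative error is a negative power of $\Delta$.

\noindent As consequences, we determine the leading constant in the Alon--Mohar problem on colouring even powers of graphs of girth $6$, and in the bipartite edge version of the degree/diameter problem without $4$-cycles.
\end{abstract}

\section{Introduction}

How many nodes can a network have if each node has few links and any two nodes are close? In the language of graphs this is the following problem; see the survey \cite{MS}.

\begin{itemize}
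\item[]{\it Degree/diameter problem}: Determine the largest order of a graph, or of a bipartite graph, of maximum degree at most $\D$ and diameter $D$.
\end{itemize}
Counting paths gives the {\it Moore bound} and the {\it Moore bipartite bound}
\[
\M(\D,D)=1+\D\sum_{i=0}^{D-1}(\D-1)^i,\qquad \M^b(\D,D)=2\sum_{i=0}^{D-1}(\D-1)^i .
\]
The amount by which a graph falls short of the relevant bound is its {\it defect}. Defect $0$ forces girth $2D+1$ in the first case and $2D$ in the second. For $\D\ge3$ and $D\ge3$ it never occurs in the first case \cite{BI,Dam}, and it occurs in the second only for $D\in\{3,4,6\}$ \cite{FH}.

Feria-Pur\'on and Pineda-Villavicencio \cite{FP} studied bipartite graphs of defect at most $4$. They showed that a regular bipartite graph of defect $4$ has girth $2D-2$, and they used its cycles of that length to exclude such graphs for many diameters. Garbe \cite{Gar} has recently proved that for diameters $3$ and $5$ the defect from the Moore bound grows with $\D$. In the other direction, Cames van Batenburg and Korsky \cite{CK} proved Bollob\'as's conjecture that the Moore bound is asymptotically sharp for every fixed $D$. Their construction gives the same conclusion for the bipartite bound.

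Locally, the graphs of \cite{CK} are very far from Moore graphs: every edge lies in a clique of order about $\sqrt\D$. This raises the question of whether asymptotically optimal order is compatible with the absence of short cycles. Generalised polygons and their polarities answer it for $D\in\{2,3,5\}$, and for $D\in\{3,4,6\}$ in the bipartite case. For any other $D\ge2$ (any other $D\ge3$ in the bipartite case) we know of no earlier asymptotically optimal family without $4$-cycles. The closest work is that of Kang and Pirot \cite{KP}. For most $t$ they construct graphs of girth $6$ or $8$ with many vertices at pairwise distance at most $t$, but these vertices make up a proportion of at most about $5/2^t$ of $\M(\D,t)$.

In this paper we answer the question for $4$-cycles in every bipartite diameter and in every even ordinary diameter. For fixed $D$, some $c>0$ and all large $\D$, we construct
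\begin{itemize}
\item bipartite graphs of order at least $(1-\D^{-c})\M^b(\D,D)$ and girth at least $6$ for every $D\ge3$, with girth at least $8$ for even $D\notin\{8,10,12\}$ (Theorem \ref{theo:bip});
\item graphs of order at least $(1-\D^{-c})\M(\D,D)$ with no $4$-cycle for every even $D$, with girth at least $5$ for even $D\ge8$ (Theorem \ref{theo:ord}).
\end{itemize}
The first result says that, although generalised $D$-gons with equal parameters are confined to $D\in\{3,4,6\}$, for every $D$ there are partial linear spaces with the diameter of such a polygon and asymptotically its numbers of points and lines. The second extends the Erd\H{o}s--R\'enyi--Brown graphs \cite{Bro,ERS} from diameter $2$ to all even diameters.

We start from a small graph of \cite{CK} and replace each vertex by a vector space over a large field. Adjacency is defined by equations that destroy the short cycles, and yet allow a walk between two given vertices to be found by solving two square linear systems in turn. Since the systems are square, no constant factor is lost. The pairs for which the second system is singular form a sparse and structured set, and we join them through a small number of additional random edges.

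Several ingredients are borrowed. The equations are modelled on the graphs of Wenger \cite{Wen} and on the general framework of Lazebnik and Woldar \cite{LW}. Joining distant vertices in order to preserve girth goes back to Erd\H{o}s and Sachs \cite{ES}. Covering most cases efficiently and the remainder by cruder means is also the strategy of Krivelevich, Sudakov and Vu \cite{KSV} for covering codes.

Our girths are far below those of Moore graphs, and we prove nothing for fixed degree. Section \ref{sub:limits} describes where the method stops.

\section{Notation and Terminology}

Graphs are finite and simple. The {\it bipartite double} of a graph $H$ has vertex set $V(H)\times\{0,1\}$, with $(v,0)$ adjacent to $(v',1)$ whenever $vv'\in E(H)$.

Throughout Sections \ref{sec:pre} and \ref{sec:main} we fix integers $k\in\{2,3\}$ and $r\ge2k$. A {\it short cycle} is a cycle of length at most $2k$. Asymptotic notation refers to $\D\to\infty$, with constants depending on $r$, and $\D$ is always assumed to be large. We put
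\[
\delta=\big\lceil \D^{1-1/(16r)}\big\rceil .
\]

We use the following standard facts. For large $x$ there is a prime in $[x-x^{2/3},x]$ \cite{Ing}. A non-zero polynomial of degree at most $d$ in $n$ variables over $\F_Q$ has at most $dQ^{n-1}$ zeros. If each trial in a sequence succeeds with conditional probability at most (at least) $\rho$ given the past, then the number of successes is stochastically dominated by (dominates) the corresponding binomial variable. Finally, a binomial variable $Z$ of mean $\mu$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge4\mu)\le(e/4)^{4\mu},\qquad \Pr(Z\le\mu/2)\le e^{-\mu/8}.
\end{equation}

\section{Known graphs close to the Moore bounds}
\label{sec:known}

For every prime $Q$ and every $D\in\{3,4,6\}$ there is a bipartite graph of degree $Q+1$, diameter $D$, girth $2D$ and order $\M^b(Q+1,D)$, namely the incidence graph of a generalised $D$-gon \cite{Ben}. There is also a graph of maximum degree $Q+1$, diameter $2$ and order $Q^2+Q+1$ with no $4$-cycle \cite{Bro,ERS}. Taking $Q$ to be the largest prime below $\D$ proves our theorems for these diameters.

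For general diameter we need the following result.

\begin{proposition}[{\cite[Section 3]{CK}}]\label{prop:CK}
For every prime power $q$ there is a graph $H$ of diameter $r$, degree less than $(q+1)^{2r}$ and order $\big(1+O(1/q)\big)q^{2r^2}$, in which every edge lies in a clique of order $(q+1)^r$.
\end{proposition}

The vertices of $H$ are the flags in $\F_q^{2r+1}$ consisting of one subspace of each even dimension. Two of them are adjacent if the same flag of odd-dimensional subspaces completes both. Each such odd flag completes $(q+1)^r$ vertices, and these form the cliques in the statement.

\section{Preliminary Results}
\label{sec:pre}

The two lemmas in this section allow us to join prescribed sets of vertices at a negligible cost in degree. The first one introduces new vertices, and the second one removes them.

\begin{lemma}[Linking Lemma]\label{lem:link}
Let $\ell$ and $m$ be integers with $2k\le\ell\le r$ and $\D^{\ell-1}\le m\le\D^{\ell-1/4}$. Let $\G$ be a graph of maximum degree at most $\D$, and let $X,Y$ be disjoint sets of at most $m$ vertices each. Then we can add sets $L_1,\ldots,L_{\ell-1}$ of $m$ new vertices each, and edges between consecutive sets of the sequence $X,L_1,\ldots,L_{\ell-1},Y$, so that
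\begin{itemize}
\item[{\rm($i$)}] no new short cycle is created;
\item[{\rm($ii$)}] every vertex is incident with at most $16\delta$ new edges; and
\item[{\rm($iii$)}] every $x\in X$ is joined to every $y\in Y$ by a path of length $\ell$.
\end{itemize}
\end{lemma}

\pr Put $L_\ell=Y$ and $\delta_0=\lceil\D^{7/8}\rceil\le\delta$. We add the edges one at a time. When a vertex $v$ {\it picks} in $L_i$, we call a vertex of $L_i$ {\it blocked} if its current distance from $v$ is less than $2k$, and we join $v$ to a uniformly random unblocked vertex of $L_i$. This guarantees $(i)$.

For $i=\ell-1,\ldots,1$ in this order, there is a round in which each vertex of $L_{i+1}$ picks $\delta$ times in $L_i$. In a last round each vertex of $X$ picks $\delta_0$ times in $L_1$. The process {\it aborts} as soon as some vertex is picked more than $8\delta$ times in one of the earlier rounds, or more than $8\delta_0$ times in the last round. Until then $(ii)$ holds, and all degrees are at most $2\D$.

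A blocked vertex is the end of a path from $v$ of length at most $2k-1$ whose last edge is new. So there are $O(\delta\D^{2k-2})=o(m)$ blocked vertices. Consequently every pick is possible, and it selects a given vertex with conditional probability at most $2/m$. By \eqref{eq:chernoff}, the process aborts with probability at most $\ell m(e/4)^{8\delta_0}=o(1)$. In the estimates below, trials that would take place after an abort are counted as successes.

For $y\in Y$ let $S_\ell(y)=\{y\}$, and let $S_i(y)$ be the set of vertices of $L_i$ picked by members of $S_{i+1}(y)$.

\medskip
{\bf Claim 1.} With probability $1-o(1)$, $|S_1(y)|\ge(\delta/4)^{\ell-1}$ for all $y\in Y$.

{\bf Proof of Claim 1.} Suppose that $|S_{i+1}(y)|\ge s$, where $s=(\delta/4)^{\ell-i-1}$, and consider the first $\lceil s\rceil\delta$ picks made by members of $S_{i+1}(y)$. Their number is at most $2\delta^{\ell-1}\le m/4$. Hence each of them differs from all the preceding ones with conditional probability at least $1/2$. By \eqref{eq:chernoff}, $|S_i(y)|\ge s\delta/4$ except with probability $e^{-\delta/16}$. A union bound over $i$ and $y$ proves the claim. \EndProof

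{\bf Claim 2.} For a pick in the last round, only $O(\D^{\ell-1-1/8})$ vertices are blocked.

{\bf Proof of Claim 2.} Let $x\in X$. A path from $x$ to $L_1$ that uses no edge between $X$ and $L_1$ must first reach $Y$ and then pass through $L_{\ell-1},\ldots,L_1$. As $x\notin Y$, its length is at least $\ell\ge2k$. So every blocked vertex is reached by a path of length at most $2k-1$ that does use such an edge. Every vertex is incident with at most $8\delta_0$ of these edges. The number of paths is therefore $O(\delta_0\D^{2k-2})$, and $2k\le\ell$. \EndProof

Condition on the earlier rounds, and assume the conclusion of Claim 1. Then $|S_1(y)|=\Omega(\D^{\ell-1-1/16})$, so by Claim 2 at least half of $S_1(y)$ is unblocked at every pick of the last round. Each pick of $x$ therefore lies in $S_1(y)$ with conditional probability at least $|S_1(y)|/(2m)=\Omega(\D^{-13/16})$. All $\delta_0$ picks of $x$ miss $S_1(y)$ with probability $\exp(-\Omega(\D^{1/16}))$. A union bound over the at most $m^2$ pairs $(x,y)$ gives $(iii)$. \EndProof

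If $\G$ is bipartite, and $X$ and $Y$ lie in partite sets that agree with the parity of $\ell$, then the enlarged graph is again bipartite.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let the vertices of a graph $\G$ be divided into at least $\D^r/2$ {\rm old} vertices and $R\ge1$ {\rm new} vertices, and put $T=\lceil4R/\D^r\rceil$. Suppose that new vertices have degree at most $32\delta$ and old vertices have degree at most $\D-32\delta T$. Then each new vertex can be identified with an old one so that the resulting graph is simple, has maximum degree at most $\D$, and has no new short cycle. If $\G$ is bipartite with at least $\D^r/2$ old vertices in each partite set, the resulting graph can be taken to be bipartite.
\end{lemma}

\pr We treat the new vertices in turn, letting each old vertex absorb at most $T$ of them. Thus degrees never exceed $\D$. Let $h$ be the next new vertex. At most $R/T\le\D^r/4$ old vertices have already absorbed $T$ vertices. Only $O(\delta\D^{2k-1})=o(\D^r)$ vertices lie within distance $2k$ of $h$. So we may identify $h$ with an old vertex $v$ of neither kind, chosen in the partite set of $h$ in the bipartite case. Any new cycle comes from a path between $h$ and $v$, and so has length greater than $2k$. No loop or multiple edge arises, and the degrees of the other vertices do not change. \EndProof

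\section{Main results}
\label{sec:main}

\begin{theorem}\label{theo:ord}
For every even $D\ge2$ there is $c>0$ such that, for all large $\D$, some graph of maximum degree at most $\D$ and diameter $D$ has no $4$-cycle and has order at least $(1-\D^{-c})\M(\D,D)$. If $D\ge8$, the graph can be taken to have girth at least $5$.
\end{theorem}

\begin{theorem}\label{theo:bip}
For every $D\ge3$ there is $c>0$ such that, for all large $\D$, some bipartite graph of maximum degree at most $\D$ and diameter $D$ has girth at least $6$ and order at least $(1-\D^{-c})\M^b(\D,D)$. If $D$ is even and $D\notin\{8,10,12\}$, the graph can be taken to have girth at least $8$.
\end{theorem}

We carry out one construction in three cases. Put
\[
j=\lfloor r/2\rfloor,\qquad p=r-1-j,\qquad p'=j+1-k .
\]
\begin{center}
\begin{tabular}{c|c|c|c|c|l}
Case & $r$ & $k$ & $p$ & $p'$ & outcome\\ \hline
I & even, $r\ge4$ & $2$ & $j-1$ & $j-1$ & diameter $r$, no $4$-cycle\\
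II & odd, $r\ge5$ & $2$ & $j$ & $j-1$ & bipartite, diameter $r+1$, girth $\ge6$\\
III & odd, $r\ge13$ & $3$ & $j$ & $j-2$ & bipartite, diameter $r+1$, girth $\ge8$
\end{tabular}
\end{center}

Let $\eta>0$ be sufficiently small in terms of $r$. We write $f\lesssim g$ if $f\le\D^{C\eta}g$ for all large $\D$, where $C$ depends only on $r$.

\subsection{The base graph}

Choose a prime $q$ with $\D^\eta\le q\le2\D^\eta$. Let $H$ be the graph of Proposition \ref{prop:CK}, let $N$ be its order, and put $K=(q+1)^{2r}$. Then $K,N\lesssim1$ and $N=(1+O(1/q))K^r$. Let $Q$ be the largest prime with
\begin{equation}\label{eq:Q}
KQ\le\D-\D^{1-1/(32r)},
\end{equation}
and put $\F=\F_Q$ and $n=NQ^r$. By the bound on gaps between primes,
\begin{equation}\label{eq:n}
n\ge\big(1-O(\D^{-\eta})\big)\D^r .
\end{equation}

Any two distinct vertices of $H$ are joined by a path of length exactly $r$. Indeed, take a shortest path, and replace its first edge by a path of suitable length inside a clique containing that edge, avoiding the other vertices of the shortest path. Similarly, every vertex of $H$ lies on an $r$-cycle.

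Let $B$ be the bipartite double of $H$, with partite sets $U=V(H)\times\{0\}$ and $W=V(H)\times\{1\}$. Lifting the paths and cycles just found, we fix {\it routes} of length $r$ in $B$ as follows:
\begin{itemize}
\item if $r$ is odd, a route $u_0w_0u_1w_1\ldots u_jw_j$ for each $u_0\in U$ and $w_j\in W$;
\item if $r$ is even, a route $w_0u_1w_1\ldots u_jw_j$ for each $w_0,w_j\in W$.
\end{itemize}
The vertices of a route are distinct, except that $w_0=w_j$ is possible when $r$ is even.

Next we attach vectors $a_u\in\F^p$ to the vertices $u\in U$, vectors $b_w\in\F^{p'}$ to the vertices $w\in W$, and vectors $c_e\in\F^p$ and $d_e\in\F^{p'}$ to the edges $e$ of $B$. For a cycle $C$ of $B$, let $c(C)$ and $d(C)$ be the alternating sums of the $c_e$ and of the $d_e$ around $C$; they are defined up to sign. Let $t_w$ be the first coordinate of $b_w$. In Case I, where $p=p'$, we abbreviate $a_{(v,0)}$ to $a_v$ and $c_{(v,0)(v',1)}$ to $c_{vv'}$, and we require
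\begin{equation}\label{eq:sym}
b_{(v,1)}=a_v,\qquad d_{(v,0)(v',1)}=c_{v'v}.
\end{equation}

\begin{lemma}\label{lem:generic}
The vectors can be chosen so that the following hold.
\begin{itemize}
\item[{\rm(G1)}] For every forest on the set $U$ with at most $p$ edges, the differences $a_u-a_{u'}$ along its edges are linearly independent. The same holds for the $b_w$ and forests on $W$ with at most $p'$ edges.
\item[{\rm(G2)}] For every cycle $C$ of $B$ of length $4$ or $6$, $c(C)\ne0$ and $d(C)\ne0$. If $p\ge3$, then moreover $c(C)$ is not in the span of $a_u-a_{u'}$ and $a_u-a_{u''}$, for any $u,u',u''\in U$.
\item[{\rm(G3)}] The elements $t_w$ are distinct.
\end{itemize}
\end{lemma}

\pr Choose all the vectors independently and uniformly, except that in Case I the $b_w$ and $d_e$ are given by \eqref{eq:sym}. The differences along a forest are independent and uniform. The vectors $c(C)$ and $d(C)$ are uniform, and $c(C)$ is independent of the $a_u$. So each individual condition fails with probability $O(1/Q)$. There are $N^{O(1)}\lesssim1$ conditions, and $\D\lesssim Q$. \EndProof

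\subsection{A lift without short cycles}

Fix a non-square $\omega\in\F$. For $w\in W$ and $x\in\F$ put
\[
h_w(x)=\begin{cases}x&\text{if }k=2,\\ (x,\;x^2-\omega t_w^2)&\text{if }k=3,\end{cases}
\qquad \nu_w(x)=\big(b_w,h_w(x)\big)\in\F^j .
\]
We define a bipartite graph $\La$ whose vertices are the tuples
\[
(v,z,\alpha,\beta,\gamma)\in V(B)\times\F\times\F^p\times\F^{p'}\times\F^{k-1}.
\]
Such a vertex lies {\it over} $v$ and has {\it label} $z$. It is a {\it point} if $v\in U$ and a {\it line} if $v\in W$. The point $(u,y,\alpha,\beta,\gamma)$ is adjacent to the line $(w,x,\alpha',\beta',\gamma')$ if $e=uw$ is an edge of $B$ and
\begin{equation}\label{eq:adj}
\alpha'-\alpha=x\,a_u+c_e,\qquad \beta'-\beta=y\,b_w+d_e,\qquad \gamma'-\gamma=y\,h_w(x).
\end{equation}
There are $Q^r$ vertices over each vertex of $B$, so $\La$ has $n$ points and $n$ lines. We shall use the following property repeatedly.
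\begin{itemize}
\item[$(*)$] If $vv'\in E(B)$, then a vertex over $v$ has exactly one neighbour over $v'$ with any given label.
\end{itemize}
In particular, $\La$ has maximum degree at most $KQ$.

\begin{proposition}\label{prop:girth}
The graph $\La$ has no short cycle.
\end{proposition}

\pr In a cycle $P_1L_1P_2L_2\ldots$ of $\La$, let the point $P_i$ lie over $u_i$ and have label $y_i$, and let the line $L_i$ lie over $w_i$ and have label $x_i$. Indices are cyclic.

\medskip
{\bf Claim 1.} There is no $4$-cycle.

{\bf Proof of Claim 1.} Summing \eqref{eq:adj} with alternating signs around a $4$-cycle gives
\begin{gather*}
(x_1-x_2)(a_{u_1}-a_{u_2})+c^*=0,\qquad (y_1-y_2)(b_{w_1}-b_{w_2})+d^*=0,\\
(x_1-x_2)(y_1-y_2)=0,
\end{gather*}
where $c^*$ and $d^*$ are the alternating sums along the closed walk $u_1w_1u_2w_2$. By (G2), both sums are non-zero if this walk is a cycle. Otherwise both are zero.

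Suppose that $y_1=y_2$. Then $u_1\ne u_2$ by $(*)$. The second equation gives $d^*=0$, so $w_1=w_2$ and $c^*=0$. As $a_{u_1}\ne a_{u_2}$, the first equation gives $x_1=x_2$. Now $L_1=L_2$ by $(*)$, a contradiction. The case $x_1=x_2$ is symmetric. \EndProof

{\bf Claim 2.} In Case III there is no $6$-cycle.

{\bf Proof of Claim 2.} The first equation of \eqref{eq:adj}, summed around a $6$-cycle, gives
\begin{equation}\label{eq:six}
\sum_{i=1}^3x_i(a_{u_i}-a_{u_{i+1}})+c^*=0 .
\end{equation}
Repeatedly cancel backtracking steps from the closed walk $u_1w_1u_2w_2u_3w_3$. If anything remains, it is a cycle $C$ of length $4$ or $6$, and $c^*=\pm c(C)$. Then \eqref{eq:six} contradicts (G2). So the walk cancels completely. It therefore runs on a tree, and $c^*=0$. Equation \eqref{eq:six} becomes $\sum_i(x_i-x_{i-1})a_{u_i}=0$, a relation whose coefficients sum to zero.

Suppose that some $u_i$ differs from the other two. By (G1), the vectors $a_u$ of up to three distinct vertices are affinely independent, so $x_i=x_{i-1}$. A vertex visited only once by a closed walk on a tree is entered and left by the same edge, so $w_i=w_{i-1}$. Then $L_i=L_{i-1}$ by $(*)$, a contradiction.

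Hence $u_1=u_2=u_3$. The other two equations of \eqref{eq:adj} now give
\[
\sum_{i=1}^3(y_i-y_{i+1})\,\nu_{w_i}(x_i)=0 .
\]
By $(*)$, the three coefficients are non-zero and the three pairs $(w_i,x_i)$ are distinct. The coefficients sum to zero. Using (G3), we see that the vectors $(t_{w_i},x_i,x_i^2-\omega t_{w_i}^2)$ are three distinct collinear points of the surface $Z=X^2-\omega T^2$ in $\F^3$. But the form $X^2-\omega T^2$ has no non-trivial zero, so every affine line meets this surface at most twice. \EndProof

As $\La$ is bipartite, the two claims prove the proposition. \EndProof

In Case I the graph $\La$ has a polarity. Define
\[
\pi\big((v,i),z,\alpha,\beta,\gamma\big)=\big((v,1-i),z,-\beta,-\alpha,-\gamma\big).
\]
By \eqref{eq:sym}, the map $\pi$ exchanges the first two equations of \eqref{eq:adj} and preserves the third. So it is an involutory automorphism that exchanges points and lines. No vertex is adjacent to its image, because $H$ has no loops. Hence $\La$ is the bipartite double of the quotient graph $\La/\pi$. We identify the $n$ vertices of $\La/\pi$ with the lines of $\La$.

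\begin{proposition}\label{prop:quotient}
In Case I the graph $\La/\pi$ has no $4$-cycle. If $r\ge8$, it has no triangle either.
\end{proposition}

\pr A $4$-cycle would lift to a $4$-cycle of $\La$. A triangle would lift to a path of length $3$ from a point $P=((v_1,0),z_1,\alpha,\beta,\gamma)$ to $\pi(P)$. Let its inner vertices lie over $(v_2,1)$ and $(v_3,0)$, with labels $z_2$ and $z_3$. Then $v_1v_2v_3$ is a triangle of $H$. The coordinates $\alpha$ and $\beta$ both change by $-\alpha-\beta$ along the path. Equating the two changes given by \eqref{eq:adj}, we obtain
\begin{multline*}
z_1(a_{v_3}-a_{v_2})+z_2(a_{v_1}-a_{v_3})+z_3(a_{v_2}-a_{v_1})\\
+\big(c_{v_1v_2}-c_{v_3v_2}+c_{v_3v_1}-c_{v_2v_1}+c_{v_2v_3}-c_{v_1v_3}\big)=0 .
\end{multline*}
The last bracket is $\pm c(C)$, where $C$ is the $6$-cycle of $B$ over the triangle. For $r\ge8$ we have $p\ge3$, and this contradicts (G2). \EndProof

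\subsection{Walks of length $r$ in the lift}

Fix a route. Let $\xi$ be a vertex of $\La$ over its first vertex, and $\xi'$ a line over its last vertex. By $(*)$, a walk from $\xi$ along the route is determined by its labels. Write $x_i$ for the label over $w_i$ and $y_i$ for the label over $u_i$. We require $x_j$ to be the label of $\xi'$. The label of $\xi$ is $y_0$ if $r$ is odd, and $x_0$ if $r$ is even. The other $x_i$ will be called {\it inner}; there are exactly $p$ of them.

By \eqref{eq:adj}, the walk has the same final coordinate $\alpha$ as $\xi'$ if and only if
\begin{equation}\label{eq:first}
\sum_{x_i\ \mathrm{inner}}x_i\,(a_{u_i}-a_{u_{i+1}})=\alpha(\xi')-\alpha(\xi)+\theta .
\end{equation}
Here $\theta$ is an affine function of $x_j$ if $r$ is odd, and of $x_0$ and $x_j$ if $r$ is even. By (G1), the $p$ vectors on the left form a basis of $\F^p$. So \eqref{eq:first} determines the inner $x_i$ uniquely, as affine functions of the coordinates of $\xi$ and $\xi'$.

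With these values fixed, the walk ends at $\xi'$ if and only if
\begin{equation}\label{eq:second}
\sum_{i=1}^{j}y_i\,\big(\nu_{w_i}(x_i)-\nu_{w_{i-1}}(x_{i-1})\big)=\theta',
\end{equation}
where $\theta'\in\F^j$ does not depend on $y_1,\ldots,y_j$. This is a square linear system. Let $\Phi(x_0,\ldots,x_j)$ be its determinant. We call the pair $(\xi,\xi')$ {\it singular} if $\Phi$ vanishes at the values found above. We have shown the following.

\begin{lemma}\label{lem:walk}
If $(\xi,\xi')$ is not singular, then $\La$ contains a walk of length $r$ from $\xi$ to $\xi'$. \EndProof
\end{lemma}

It remains to describe the singular pairs of a route.

\begin{lemma}\label{lem:sing2}
In Cases I and II there are partitions $(X_\lambda)_{\lambda\in\F}$ and $(Y_\lambda)_{\lambda\in\F}$ of the vertices over the two ends of the route, into sets of size $Q^{r-1}$, such that the set of singular pairs is $\bigcup_\lambda X_\lambda\times Y_\lambda$.
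\end{lemma}

\pr Expanding the determinant along its last row gives $\Phi=\sum_{i=1}^j\kappa_i(x_i-x_{i-1})$. Up to sign, $\kappa_i$ is the determinant of the $j-1=p'$ vectors $b_{w_l}-b_{w_{l-1}}$ with $l\ne i$. These are the differences along a forest, even when $w_0=w_j$. So every $\kappa_i$ is non-zero by (G1).

Substituting the solution of \eqref{eq:first}, we get $\Phi=\varphi(\xi)-\psi(\xi')$ with affine functions $\varphi,\psi:\F^r\to\F$. If some inner $x_i$ has a non-zero coefficient in $\Phi$, then $\varphi$ depends on $\alpha(\xi)$ and $\psi$ depends on $\alpha(\xi')$. Otherwise $x_0$ is not inner, since its coefficient is $-\kappa_1$, and $\Phi=-\kappa_1x_0+\kappa_jx_j$. In both cases $\varphi$ and $\psi$ are non-constant. Take $X_\lambda=\varphi^{-1}(\lambda)$ and $Y_\lambda=\psi^{-1}(\lambda)$. \EndProof

In Case III we divide the points over $u_0$ into $Q^j$ {\it source classes} of size $Q^{j+1}$, according to the coordinate $\alpha$. We divide the lines over $w_j$ into $Q^{j+1}$ {\it target classes} of size $Q^j$, according to the label and the coordinate $\alpha$. By \eqref{eq:first}, whether $(\xi,\xi')$ is singular depends only on the classes of $\xi$ and $\xi'$. So we may speak of singular pairs of classes.

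\begin{lemma}\label{lem:sing3}
In Case III every source class is in at most $3Q^j$ singular pairs of classes, and every target class is in at most $3Q^{j-1}$.
\end{lemma}

\pr The matrix of \eqref{eq:second} has $j-2$ constant rows, one linear row and one quadratic row. So $\Phi$ has degree at most $3$. The monomial $x_0^2$ occurs only in the quadratic row of the first column. Once that row and column are removed, $x_1$ occurs only in the linear row of the second column. Hence the coefficient of $x_0^2x_1$ in $\Phi$ is
\[
\pm\det\big(b_{w_3}-b_{w_2},\ldots,b_{w_j}-b_{w_{j-1}}\big),
\]
which is non-zero by (G1). Thus, for each value of $x_j$, the polynomial $\Phi$ is non-zero as a polynomial in $x_0,\ldots,x_{j-1}$, and has at most $3Q^{j-1}$ zeros. For fixed $x_j$, equation \eqref{eq:first} is a bijection between the tuples $(x_0,\ldots,x_{j-1})$ and the differences $\alpha(\xi')-\alpha(\xi)$. Both bounds follow. \EndProof

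\subsection{Joining the singular pairs}

\begin{proposition}\label{prop:final}
In Case I there is a graph of order $n$ and maximum degree at most $\D$ in which any two distinct vertices are joined by a walk of length $r$. It has no $4$-cycle, and it has no triangle if $r\ge8$.

In Cases II and III there is a bipartite graph of maximum degree at most $\D$ with $n$ vertices in each partite set and no short cycle, in which any two vertices of different partite sets are joined by a walk of length $r$.
\end{proposition}

\pr We start with $\La/\pi$ in Case I, and with $\La$ in Cases II and III. The vertices of this graph are the old vertices. By Propositions \ref{prop:girth} and \ref{prop:quotient}, it has none of the forbidden cycles. By Lemma \ref{lem:walk}, only the singular pairs still have to be joined. We treat the $N^2\lesssim1$ routes one after another, using the Linking Lemma.

\medskip
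{\bf Cases I and II.} Give the old vertices distinct binary names of length $O(\log\D)$. For each $\lambda\in\F$, each position $i$ and each $\varepsilon\in\{0,1\}$, apply the Linking Lemma with $\ell=r$ and $m=\D^{r-1}$ to the two sets
\[
\{\xi\in X_\lambda:\text{ digit $i$ of $\xi$ is }\varepsilon\},\qquad
\{\xi'\in Y_\lambda:\text{ digit $i$ of $\xi'$ is }1-\varepsilon\}.
\]
The digits serve only to make these sets disjoint. By Lemma \ref{lem:sing2}, every singular pair of distinct vertices is now joined by a path of length $r$. The number of vertices added for this route is $O(Q\D^{r-1}\log\D)$.

\medskip
{\bf Case III.} Put $s=\lceil\D^{1/3}\rceil$, and split every class into $s$ {\it parts} whose sizes differ by at most one. For each source part and target part whose classes form a singular pair, add a new vertex, called the {\it hub} of these two parts. By Lemma \ref{lem:sing3}, there are at most $3Q^{2j}s^2=O(\D^r)$ hubs, and the following bounds hold:
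\begin{center}
\begin{tabular}{l|c|c|c}
& number of parts & size of a part & hubs of a part\\ \hline
source parts & $Q^js$ & $\le\lceil\D^{j+2/3}\rceil$ & $\le6\D^{j+1/3}$\\[2pt]
target parts & $Q^{j+1}s$ & $\le\lceil\D^{j-1/3}\rceil$ & $\le6\D^{j-2/3}$
\end{tabular}
\end{center}
Apply the Linking Lemma to each source part and the set of its hubs, with $\ell=j+1$ and $m=\lceil\D^{j+2/3}\rceil$. Then apply it to each target part and the set of its hubs, with $\ell=j$ and $m=\lceil\D^{j-1/3}\rceil$. This is allowed because $j\ge6=2k$. Every singular pair is now joined, through its hub, by a walk of length $2j+1=r$. Placing all hubs in the partite set determined by the parity of $j+1$ keeps the graph bipartite. The table shows that $O(\D^r)$ vertices are added for this route.

\medskip
In all three cases, the total number of new vertices is $R\lesssim\D^r$. A new vertex takes part in at most two applications of the Linking Lemma, so its degree is at most $32\delta$. An old vertex takes part in $\lesssim1$ applications, and $T=\lceil4R/\D^r\rceil\lesssim1$. Hence, for a constant $C$ depending only on $r$, the degree of any old vertex plus $32\delta T$ is at most
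\[
KQ+\D^{C\eta}\delta\le\D .
\]
The inequality follows from \eqref{eq:Q}, since $\eta$ is small. So the degree hypothesis of the Linking Lemma holds at every application. By \eqref{eq:n}, the hypotheses of the Merging Lemma hold at the end.

The Merging Lemma now gives a graph on the old vertices with maximum degree at most $\D$, which is bipartite in Cases II and III. No short cycle has been created at any stage. Identifying vertices maps walks to walks of the same length, so the proposition follows. \EndProof

\noindent{\bf Proof of Theorem \ref{theo:ord}.} Section \ref{sec:known} covers $D=2$. For even $D\ge4$, take the graph of Case I with $r=D$. Since $\M(\D,D)\le\D^D+1$, inequality \eqref{eq:n} gives the required order with $c=\eta/2$. The diameter is at most $D$, and it is not smaller because $n>\M(\D,D-1)$. \EndProof

\noindent{\bf Proof of Theorem \ref{theo:bip}.} Section \ref{sec:known} covers $D\in\{3,4,6\}$. For the other diameters put $r=D-1$.

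If $D$ is odd, take the bipartite double of the graph of Case I. It has no $4$-cycle, and any two vertices of the same partite set are at distance at most $r$. If $D$ is even, take the graph of Case II for $D\in\{8,10,12\}$ and the graph of Case III for $D\ge14$. Any two vertices of different partite sets are then at distance at most $r$.

There are no isolated vertices, so in either case the diameter is at most $r+1=D$. The order is $2n$, and $\M^b(\D,D)\le2\D^r$, so \eqref{eq:n} gives the required order with $c=\eta/2$. Finally, $2n>\M^b(\D,D-1)$, so the diameter is exactly $D$. \EndProof

\section{Conclusions}

We have shown that forbidding $4$-cycles does not change the leading term in the bipartite degree/diameter problem for any $D\ge3$, nor in the ordinary problem for any even $D$. For all large even $D$ the same is true if we also forbid $6$-cycles in the bipartite problem, or triangles in the ordinary one.

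\subsection{Graph powers and the edge version}

Alon and Mohar \cite{AM} asked for the largest chromatic number of the $t$-th power $\G^t$ of a graph $\G$ of maximum degree at most $\D$ and given girth. For $t=2$ and girth $6$ they showed that it is $(1+o(1))\D^2$. For larger even $t$ and girth $6$, Kang and Pirot \cite{KP} determined it up to a factor exponential in $t$. We obtain the exact leading term.

\begin{corollary}
For every even $t$, the largest chromatic number of $\G^t$ over all graphs $\G$ of maximum degree at most $\D$ and girth at least $6$ is $(1+o(1))\D^t$.
\end{corollary}

\pr The upper bound holds because $\G^t$ has maximum degree at most $\D^t$. For the lower bound, apply Theorem \ref{theo:bip} with $D=t+1$. Each partite set is a clique of $\G^t$. \EndProof

The edge version of the degree/diameter problem, due to Erd\H{o}s and Ne\v{s}et\v{r}il, bounds the diameter of the line graph. A bipartite graph of maximum degree at most $\D$ whose line graph has diameter at most $t$ has at most $\D^t$ edges \cite{CCJK}. This bound is asymptotically sharp \cite{CK}, and it remains so without short cycles.

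\begin{corollary}
For every $t\ge3$ there are bipartite graphs of maximum degree at most $\D$ and girth at least $6$ that have $(1-o(1))\D^t$ edges and a line graph of diameter at most $t$. For even $t\notin\{8,10,12\}$ they can be taken to have girth at least $8$.
\end{corollary}

\pr Take the graph constructed for Theorem \ref{theo:bip} with $D=t$. Both partite sets have size $(1-o(1))\D^{t-1}$. Every vertex $v$ is joined to all vertices of one partite set by walks of length $t-1$. There are at most $\deg(v)\D^{t-2}$ such walks, so $\deg(v)\ge(1-o(1))\D$. This gives the number of edges. Any two edges have ends at distance at most $t-1$, so they are at distance at most $t$ in the line graph. \EndProof

\subsection{Remarks on larger girth and the remaining diameters}
\label{sub:limits}

Our lift cannot give girth above $8$. Fix an edge $uw$ of $B$. Two points over $u$ lie on a common line over $w$ with label $x$ exactly when their coordinates $(y,\alpha,\beta,\gamma)$ differ by a multiple of $(-1,0,\nu_w(x))$. A parallelogram with two such directions is an $8$-cycle. Some obstacle is to be expected: Theorem \ref{theo:bip} with $D=5$ and girth $10$ would give graphs of order $\nu$ with $\Omega(\nu^{5/4})$ edges and no cycle of length at most $8$, which is the first open case of Erd\H{o}s's girth conjecture.

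The diameters $8$, $10$ and $12$ are excluded from the girth $8$ statement only because the Linking Lemma needs paths of length at least $6$ on both sides of a hub. The restriction to even $D$ in Theorem \ref{theo:ord} is more serious, since the polarity requires $p=p'$. We expect both restrictions to be unnecessary.

\begin{conjecture}
For every $D\ge2$, the Moore bound is asymptotically attained by graphs with no $4$-cycle. For every even $D\ge4$, the Moore bipartite bound is asymptotically attained by graphs of girth at least $8$.
\end{conjecture}

\begin{problem}
Is there, for every $g$, a diameter $D$ for which the Moore bipartite bound is asymptotically attained by graphs of girth at least $g$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} N.~Alon and B.~Mohar, The chromatic number of graph powers, \emph{Combin. Probab. Comput.} 11 (2002), 1--10.

\bibitem{BI} E.~Bannai and T.~Ito, On finite Moore graphs, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 20 (1973), 191--208.

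\bibitem{Ben} C.~T.~Benson, Minimal regular graphs of girths eight and twelve, \emph{Canad. J. Math.} 18 (1966), 1091--1094.

\bibitem{Bro} W.~G.~Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{CCJK} S.~Cambie, W.~Cames van Batenburg, R.~de Joannis de Verclos and R.~J.~Kang, Maximizing line subgraphs of diameter at most $t$, \emph{SIAM J. Discrete Math.} 36 (2022), 939--950.

\bibitem{CK} W.~Cames van Batenburg and S.~Korsky, Asymptotically attaining the Moore bound, arXiv:2608.03965 (2026).

\bibitem{Dam} R.~M.~Damerell, On Moore graphs, \emph{Proc. Cambridge Philos. Soc.} 74 (1973), 227--236.

\bibitem{ERS} P.~Erd\H{o}s, A.~R\'enyi and V.~T.~S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

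\bibitem{FH} W.~Feit and G.~Higman, The nonexistence of certain generalized polygons, \emph{J. Algebra} 1 (1964), 114--131.

\bibitem{FP} R.~Feria-Pur\'on and G.~Pineda-Villavicencio, On bipartite graphs of defect at most 4, arXiv:1010.5651 (2010).

\bibitem{Gar} F.~Garbe, An improved Moore bound for girths seven and eleven, arXiv:2611.26037 (2026).

\bibitem{Ing} A.~E.~Ingham, On the difference between consecutive primes, \emph{Quart. J. Math. Oxford} 8 (1937), 255--266.

\bibitem{KP} R.~J.~Kang and F.~Pirot, Coloring powers and girth, \emph{SIAM J. Discrete Math.} 30 (2016), 1938--1949.

\bibitem{KSV} M.~Krivelevich, B.~Sudakov and V.~H.~Vu, Covering codes with improved density, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.

\bibitem{LW} F.~Lazebnik and A.~J.~Woldar, General properties of some families of graphs defined by systems of equations, \emph{J. Graph Theory} 38 (2001), 65--86.

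\bibitem{MS} M.~Miller and J.~\v{S}ir\'a\v{n}, Moore graphs and beyond: a survey of the degree/diameter problem, \emph{Electron. J. Combin.}, Dynamic Survey DS14, 2nd ed. (2013).

\bibitem{Wen} R.~Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s, \emph{J. Combin. Theory Ser. B} 52 (1991), 113--116.

\end{thebibliography}

\end{document}
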